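\documentclass[reprint,amsmath,amssymb,prx]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Detecting Quantum Phase Transitions to Arbitrary Precision at a Fixed Noise Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noisy quantum computers can prepare approximate ground states of lattice models. Experiments on up to twelve qubits have shown that the energy derivative, spin correlations and fidelity susceptibility of such states still reveal changes of phase. These signals are qualitative, because noise leaves a bias that more measurements do not remove. We prove that below a constant noise threshold the bias can be made arbitrarily small by classical post-processing, with no knowledge of the noise or of the circuit. The result covers every periodic gapped ground state of a finite-range, translation-invariant spin Hamiltonian, in any dimension. The errors may be coherent, inhomogeneous and correlated, and may include errors of the ansatz. All three diagnostics, and the energy itself, are obtained in the thermodynamic limit to accuracy $\epsilon$ from single-qubit Pauli measurements, at a cost quasi-polynomial in $1/\epsilon$ and independent of system size. Two fixed noisy preparations, one for each competing gapped phase, suffice to locate a first-order transition to any precision at quasi-polynomial cost. The proof constructs a recovery channel from the Hamiltonian alone and requires no commuting or frustration-free structure.
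\end{abstract}

\maketitle

\section{Introduction}

Mapping zero-temperature phase diagrams is an attractive task for quantum computers that lack error correction. A phase can often be recognized from local observables. These can remain close to their ideal values even when the global fidelity is exponentially small in the number of qubits $N$~\cite{Trivedi}. They are nonetheless biased by an amount set by the noise rate, and the bias moves the apparent phase boundaries.

Error mitigation (EM) aims to remove this bias~\cite{Cai}. Probabilistic error cancellation needs a model of the noise, and zero-noise extrapolation needs controlled noise amplification~\cite{Temme}. Both recover the output of the ideal circuit, so the error of a variational ansatz remains. Purification needs no noise model and can be localized~\cite{Hakoshima}, but it leaves coherent errors in place~\cite{Koczor}. Subspace expansion uses the Hamiltonian to correct a chosen set of errors~\cite{McClean}. A recent echo method cancels global depolarizing noise without characterizing it~\cite{Filippov}.

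Lively \emph{et al.}~\cite{Lively} asked instead which signatures of a transition survive with little or no EM. They ran pre-optimized variational circuits for a frustrated chain with $N\le12$. The energy derivative, two-site correlations and fidelity susceptibility (FS) showed the rearrangements of the ground state. The energy was unreliable, and its extrapolated value sometimes fell below the exact minimum. Other work locates transitions by comparing two shallow variational states, with an outcome that depends on the ansatz~\cite{HuangYang}. Rigorous guarantees are known for coherent algorithms that estimate the FS~\cite{ZhangYuan} or certify phase diagrams~\cite{LPH}. Classical shadows give certified lower bounds on the FS, in which preparation error enters through the global trace distance~\cite{Adhikari}. At a fixed error rate per qubit, that distance generically tends to one as $N$ grows.

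The goal of this paper is to replace qualitative robustness by a threshold theorem. If the noise per site is below a constant fixed by the spectral gap, then noisy Pauli measurements determine every local ground-state expectation value to arbitrary accuracy (Theorem~\ref{thm:main}). This covers all four quantities studied in Ref.~\cite{Lively}. We then show how to locate a first-order transition to arbitrary precision without improving the state preparation (Theorem~\ref{thm:cross}).

Our method applies a recovery channel to the observable on a classical computer. Decoding in post-processing has been used before to recognize topological order~\cite{Cong}. The closest rigorous results are recovery thresholds for models with exact algebraic structure: stabilizer codes~\cite{BravyiHaah,Yang}, Gibbs states of stabilizer Hamiltonians~\cite{ZG}, and quantum doubles and string nets~\cite{KimMcGinley}. Recovery from coherent drift within a gapped phase is studied in Ref.~\cite{Lavasani}, and recovery from a single localized disturbance in Refs.~\cite{Flammia,LFH}. A general criterion for reversing extensive noise is known~\cite{SangHsieh}. It assumes that the Markov length of the noisy state stays finite, and that property can fail under arbitrarily weak noise~\cite{Newsom,Negari}. To our knowledge, no earlier work derives a threshold from the gap and translation symmetry alone.

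Several ingredients are borrowed. Filtering a Hamiltonian so that its local pieces nearly annihilate the ground state, and building local approximate projectors from them, are ideas of Hastings and Kitaev~\cite{Hastings,Kitaev}. Our erasure step is a regularized transpose (Petz) channel~\cite{BarnumKnill}. Correcting errors scale by scale follows Refs.~\cite{Gacs,BravyiHaah}, and the description of noise by a system--bath Hamiltonian follows Ref.~\cite{AKP}. The new steps are to locate errors by energy measurements on shifted boxes, and to show that the residue of an inexact recovery is again a sparse error at the next scale.

Section~\ref{sec:model} introduces the models and the FS. Section~\ref{sec:results} states the noise model and the threshold theorem, and applies them to the energy and to phase changes. Section~\ref{sec:disc} discusses limitations. The appendices prove the threshold theorem. The work is entirely analytical.

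\section{Gapped Spin Models}\label{sec:model}

Each site of $\mathbb Z^d$ holds a fixed number of qubits, of total dimension $q$. Distances are taken in the maximum norm. We write $B(x,r)$ for the ball of radius $r$ about $x$, and $X^{+r}$ for the set of sites within distance $r$ of $X$. Constants $c,C>0$ and the polynomials denoted $\poly$ depend only on $d$ and $q$, and may change from line to line.

Let $H=\sum_x h_x$, where the $h_x$ are translates of one Hermitian operator $h$, with $\|h_x\|\le1$ and support in $B(x,1)$. We work in the thermodynamic limit. For $0<\Delta\le1$, let $\cG(H,\Delta)$ be the set of translation-invariant states $\omega$ such that
\begin{equation}\label{eq:gap}
\omega(A^\dagger[H,A])\ge\Delta\left(\omega(A^\dagger A)-|\omega(A)|^2\right)
\end{equation}
for all local $A$. This is the standard bulk gap condition. In the Hilbert space generated by local operators acting on $\omega$ (the GNS space), the state is a vector $\psi$ and the dynamics $\tau_t$ has a generator $H_\omega$. Equation~\eqref{eq:gap} says that $H_\omega\psi=0$ and $H_\omega\ge\Delta(1-\Pi)$, where $\Pi=\ket\psi\!\bra\psi$.

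The set $\cG(H,\Delta)$ may have several elements, as happens with symmetry breaking or phase coexistence. Topological order and gapless edges are allowed. Any finite interaction range and any finite period reduce to this setting after grouping spins and rescaling the energy.

An example is the axial next-nearest neighbor Ising (ANNNI) chain used in Ref.~\cite{Lively},
\begin{equation}
H=\sum_i\left(-Z_iZ_{i+1}+J_2Z_iZ_{i+2}+B_xX_i\right).
\end{equation}
With four spins per site, its ferromagnetic, $\braket{2,2}$ and paramagnetic states are all translation invariant. Our results apply to them wherever Eq.~\eqref{eq:gap} holds. They do not apply to the gapless floating phase.

\subsection{Fidelity Susceptibility}

Let $\sum_xv_x$ be the derivative of $H$ with respect to a control parameter. The $v_x$ are translates of one Hermitian operator, with $\|v_x\|\le1$ and support in $B(x,1)$. The Hellmann--Feynman derivative of the energy per site is $\omega(v_0)$. The usual spectral formula for the FS, taken per site, reads
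\begin{equation}\label{eq:chi}
\chi=\sum_x\braket{\zeta_0|\zeta_x},\qquad \zeta_x=H_\omega^{-1}(1-\Pi)v_x\psi .
\end{equation}

In Ref.~\cite{Lively} the FS is inferred from the probability that one circuit, followed by the inverse of another, returns all zeros. That signal does not scale. With independent readout flips of probability $\eta\le1/2$, the probability is at most $(1-\eta)^N$ for any pair of circuits. The method also requires the two states to be aligned when they break a symmetry differently. We avoid both problems by approximating $\chi$ with a local expectation value.

\section{Results}\label{sec:results}

\subsection{Noisy Circuits and Error Mitigation}

Attach to each site a bath of arbitrary finite dimension, and let the baths start in a pure product state. We call $\rho$ a \emph{$p$-noisy copy} of $\omega$ if it is obtained by evolving $\omega$ and the baths for unit time under a piecewise continuous Hamiltonian $\sum_Zn_Z(t)$, and then discarding the baths. Here $n_Z$ acts on the sites and baths of the finite set $Z$, and
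\begin{equation}\label{eq:noise}
\sup_{t,x}\sum_{Z\ni x}e^{\sqrt{\operatorname{diam}Z}}\,\|n_Z(t)\|\le p .
\end{equation}
The noise need not be translation invariant, unital or symmetric.

This definition covers three common sources of error, whose strengths add.

\emph{Gate errors.} Take a local circuit of fixed depth in which each gate is followed by a channel within diamond distance $\eta$ of the identity. Each such channel has a unitary dilation within $O(\sqrt\eta)$ of the identity~\cite{KSW}. Moving these unitaries to the end of the circuit keeps them local. Hence $p=O(\sqrt\eta)$, with a constant that depends on the depth but not on $N$.

\emph{Readout errors.} These are covered when they act as a local channel that is independent of the measurement basis. Symmetric bit flips, for example, are equivalent to depolarizing noise before an ideal Pauli measurement.

\emph{Ansatz errors.} These are covered when the ideal output differs from $\omega$ by a weak quasi-local unitary. An example is the ground state at a nearby point of a gapped path~\cite{BMNS}.

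\begin{theorem}[Threshold]\label{thm:main}
There are constants $c,C,\kappa>0$, depending only on $d$ and $q$, with the following property. Given $h$, $\Delta$, a radius $a\ge1$ and $0<\epsilon<1/2$, put
\begin{equation}
p_c=c\Delta^\kappa,\qquad R=C\left(a+\Delta^{-1}+\log\epsilon^{-1}\right)^\kappa .
\end{equation}
There is a quantum channel $\cR$, built from $(h,\Delta,a,\epsilon)$ alone, such that the following holds for every observable $O$ with $\|O\|\le1$ supported in a ball of radius $a$.

(i) The observable $\tilde O=\cR^\dagger(O)$ is supported in the concentric ball of radius $R$. It can be computed classically to accuracy $\epsilon$ in time $e^{\poly(R)}$. It is Lipschitz in $h$ with constant $e^{\poly(R)}$.

(ii) For every $\omega\in\cG(H,\Delta)$ and every $p$-noisy copy $\rho$ of $\omega$ with $p\le p_c$,
\begin{equation}
|\rho(\tilde O)-\omega(O)|\le\epsilon .
\end{equation}
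\end{theorem}

The essential point is that $p_c$ does not depend on $\epsilon$, $a$ or the system size.

The channel is never run on the device. One measures each qubit of $\rho$ in a random Pauli basis. The classical-shadow estimator of an $n$-qubit observable of norm at most one is unbiased and has variance at most $4^n$~\cite{HKP}. Thus $e^{\poly(R)}\log(1/\beta)$ shots and classical operations give $\omega(O)$ to accuracy $O(\epsilon)$, with failure probability $\beta$. A finite device suffices, since only the reduced state on one ball of radius $R$ is used.

The channel acts on a sequence of growing length scales. At each scale it measures the energy of large boxes to a precision finer than the gap. It then discards the spins in and around the excited boxes and rebuilds them from their surroundings. An error on the wall of a box can go unnoticed, so the measurement is repeated on shifted grids. When errors are sparse, at least one grid has no error near any wall.

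\subsection{Energy}

The box measurements need a reference value for the energy per site, $e_0=\omega(h_0)$. Modest accuracy is enough, and Anderson's bound~\cite{Anderson} supplies it. For a finite set $\Lambda$, let $E_\Lambda$ be the lowest eigenvalue of $H_\Lambda=\sum_{x\in\Lambda}h_x$. If $\Lambda$ is a cube of side $\ell$, then
\begin{equation}\label{eq:anderson}
e_0-C/\ell\le E_\Lambda/|\Lambda|\le e_0 .
\end{equation}
The upper bound is the variational principle. For the lower bound, let $\xi$ be a lowest eigenvector on $\Lambda^{+1}$, and sum Eq.~\eqref{eq:gap} over $A=\ket\xi\!\bra j$, with $j$ running through a basis. This gives $E_\Lambda-|\Lambda|e_0+C\ell^{d-1}\ge0$. In particular, all states in $\cG(H,\Delta)$ have the same $e_0$.

By itself, Eq.~\eqref{eq:anderson} gives accuracy $\epsilon$ in time $\exp[O(\epsilon^{-d})]$. Theorem~\ref{thm:main} with $O=h_0$ reaches the same accuracy from noisy data in time $\exp[\poly(\log\epsilon^{-1})]$ at fixed gap.

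The mitigated energy also obeys the variational principle. Since $\cR$ is a channel,
\begin{equation}\label{eq:var}
\rho\big(\cR^\dagger(H_\Lambda)\big)\ge E_\Lambda
\end{equation}
for \emph{every} state $\rho$. This remains true above threshold, and when $\cR$ is built from the wrong Hamiltonian. Energies below the exact minimum, such as those reported in Ref.~\cite{Lively}, can therefore arise only within the statistical error.

\subsection{Precise Detection of Phase Changes}

\begin{corollary}\label{cor}
Let $\rho$ be a $p$-noisy copy of $\omega\in\cG(H,\Delta)$ with $p\le p_c$. The energy per site, its derivative $\omega(v_0)$, the spin correlations up to distance $a$, and $\chi$ can all be estimated to accuracy $\epsilon$ from one set of random Pauli measurements of $\rho$. For failure probability $\beta$, the number of shots and the classical time are at most
\begin{equation}
\exp\!\big[\poly(a+\Delta^{-1}+\log\epsilon^{-1})\big]\log(1/\beta).
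\end{equation}
\end{corollary}

\begin{proof}
The first three quantities are local. Appendix~\ref{app:test} gives an observable $O_\chi$, independent of $\omega$, with $|\omega(O_\chi)-\chi|\le\epsilon/2$. Its norm and radius are $\poly(\Delta^{-1}+\log\epsilon^{-1})$. Rescale it and apply Theorem~\ref{thm:main}.
\end{proof}

The estimator is linear in $\rho$ and is the same for all ground states. On a mixture of noisy copies it returns the corresponding average. Ground states related by a symmetry of $H$ and $\sum_xv_x$ have the same $\chi$, so no alignment is needed.

Corollary~\ref{cor} resolves arbitrarily small features along a parameter scan, provided the device prepares the correct phase at each point. Near a level crossing this proviso is a real obstacle, because noisy energies select the wrong phase. Consider $-\sum_iZ_iZ_{i+1}-\lambda\sum_iZ_i$, whose transition is at $\lambda=0$. Suppose that the down state is prepared perfectly, while each spin of the up state flips with probability $\eta$. The measured energies per site are $-1+\lambda$ and $-(1-2\eta)^2-\lambda(1-2\eta)$. They cross at $\lambda=2\eta$, however many shots are taken. The next theorem removes this displacement.

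\begin{theorem}[Locating a first-order transition]\label{thm:cross}
Let $H(\lambda)=\sum_x(h_x+\lambda v_x)$ for $\lambda\in[0,1]$, with $\|h_x+\lambda v_x\|\le1$. Let $\Delta,J\in(0,1]$ be known. Suppose that at an unknown $\lambda_c\in[0,1]$ there are states $\omega_\pm\in\cG(H(\lambda_c),\Delta)$ with $\omega_+(v_0)-\omega_-(v_0)\ge J$. Let $\rho_\pm$ be $p$-noisy copies of $\omega_\pm$, possibly with different noise, where $p\le\min(p_c,cJ)$.

Then, for any $0<\delta<1/2$, random Pauli measurements of $\rho_+$ and $\rho_-$ determine $\lambda_c$ to within $\delta$ with failure probability $\beta$. The number of shots and the classical time are at most
\begin{equation}
\exp\!\big[\poly\big(\Delta^{-1}+\log(J\delta)^{-1}\big)\big]\log(1/\beta).
\end{equation}
\end{theorem}

\begin{proof}
The correct recovery channel depends on $\lambda_c$. We try many candidates and use Eq.~\eqref{eq:var} to control the wrong ones.

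By Eq.~\eqref{eq:noise}, the noise changes the expectation of $v_0$ at a rate of at most $2\cdot3^dp$. For small $c$, the unmitigated data therefore give a number $s$ within $J/4$ of $[\omega_+(v_0)+\omega_-(v_0)]/2$. Thus
\begin{equation}\label{eq:slopes}
\omega_-(v_0)+J/4\le s\le\omega_+(v_0)-J/4 .
\end{equation}

Put $\epsilon=J\delta/20$, and let $\cR_\lambda$ be the channel of Theorem~\ref{thm:main} for $H(\lambda)$ with $a=1$. Choose a grid of values of $\lambda$ fine enough that $\cR^\dagger_\lambda(O)$ changes by at most $\epsilon$ within each grid interval. By part (i), $e^{\poly(R)}$ points suffice. Let $\Lambda$ be a cube of side $\lceil C/\epsilon\rceil$. For each grid point and each sign, define an affine function of $\mu\in[0,1]$,
\begin{equation}
f_{\lambda,\pm}(\mu)=\frac1{|\Lambda|}\sum_{x\in\Lambda}\rho_\pm\big(\cR_\lambda^\dagger(h_x+\mu v_x)\big).
\end{equation}
Estimate all of these functions to within $\epsilon$ by estimating each summand at $\mu=0$ and $\mu=1$. By a union bound this fits within the stated cost. Let $\hat e(\mu)$ be the minimum of the estimated functions. The output $\hat\lambda$ is a maximizer of $\hat e(\mu)-s\mu$.

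Write $e_c$ for the energy per site of $\omega_\pm$ at $\lambda_c$. Equations~\eqref{eq:anderson} and~\eqref{eq:var} give $f_{\lambda,\pm}(\lambda_c)\ge e_c-\epsilon$ for every $\lambda$. Hence
\begin{equation}\label{eq:low}
\hat e(\lambda_c)\ge e_c-2\epsilon .
\end{equation}
For the grid point nearest to $\lambda_c$, part (ii) and the choice of grid give
\begin{equation}
\hat e(\mu)\le e_c+(\mu-\lambda_c)\,\omega_\pm(v_0)+3\epsilon
\end{equation}
for both signs and all $\mu$. Take the minus sign for $\mu>\lambda_c$ and the plus sign otherwise. By Eq.~\eqref{eq:slopes},
\begin{equation}
\hat e(\mu)-s\mu\le e_c-s\lambda_c-\tfrac J4|\mu-\lambda_c|+3\epsilon .
\end{equation}
Comparison with Eq.~\eqref{eq:low} gives $|\hat\lambda-\lambda_c|\le20\epsilon/J=\delta$.
\end{proof}

The measured region has side $O(1/(J\delta)+R)$. The quality of the two preparations stays fixed as $\delta\to0$.

\section{Discussion and Outlook}\label{sec:disc}

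Reference~\cite{Lively} suggested that noisy measurement records contain more information about the ground state than the raw energy reveals. For periodic gapped states below threshold, we have shown that they determine every local observable exactly. Some restriction on $p$ is unavoidable, since noise of order one can rotate one ferromagnetic ground state into the other. There is no conflict with the lower bounds on EM in Ref.~\cite{Quek}, which concern worst-case circuits of growing depth.

The results have three main limitations. First, we have not optimized the constants or exponents. The proven threshold is very small and the post-processing is very expensive, so the construction is not a practical protocol for present devices.

Second, a lower bound on the gap and the validity of Eq.~\eqref{eq:noise} are hypotheses, which the protocol does not certify. Near a continuous transition with $\Delta\propto|\lambda-\lambda_c|^y$, Corollary~\ref{cor} applies only outside a window of width $O(p^{1/(\kappa y)})$. We prove arbitrarily precise location only for first-order transitions.

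Third, we claim no quantum advantage. If $\rho$ comes from a known shallow circuit, its ideal local marginals can be computed classically and used in place of the data.

Theorem~\ref{thm:main} is also a statement about decoherence. For every periodic gapped ground state, the effect of weak quasi-local noise on local observables can be reversed by a channel whose range is polylogarithmic in the inverse error. Natural next questions are whether the cost can be made polynomial in $1/\epsilon$, and whether translation invariance can be dropped. The proof of Theorem~\ref{thm:main} uses that assumption only to obtain the reference energy of a box.

\appendix

\section{A Local Energy Test}\label{app:test}

Throughout the appendices we fix $\omega\in\cG(H,\Delta)$. Every ancilla, including each bath, is assigned to a site and starts in its own pure state. We write $\Psi$ for the product of $\psi$ with these states, and extend $\Pi$ by the identity on the ancillas. A \emph{contraction} is an operator of norm at most one.

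We use the Lieb--Robinson bound in the following standard form~\cite{LR,NSY}. Suppose that the terms of a Hamiltonian have diameter at most $u$, and that the norms of the terms meeting any set of diameter at most $u$ sum to at most $\xi$. Let $E$ act on the sites in $X$ and on any ancillas that the Hamiltonian does not touch. Keeping only the terms contained in $X^{+\ell}$ changes the evolution of $E$ over time $t$ by at most
\begin{equation}\label{eq:LR}
|X|\,\|E\|\exp(2e\xi|t|-\ell/u).
\end{equation}

\emph{The pointer.} Fix an integer $L\ge\max(C,1/\Delta)$, and put
\begin{equation}
T=L^3,\qquad w=w(L)=L^{4d+11}.
\end{equation}
A pointer is an ancilla on the real line, with position $\hat t$ and normalized wave function
\begin{equation}
\varphi(t)\propto\left[\frac{\sin(\Delta t/4L)}{\Delta t/4L}\right]^L .
\end{equation}
Its momentum lies in $[-\Delta/4,\Delta/4]$. The density $g=\varphi^2$ is even, and $\hat g(y)=\int g(t)e^{iyt}dt$ vanishes for $|y|\ge\Delta/2$. We have $g(t)\le(\Delta|t|/4L)^{-2L}$ and $\Delta T/4L\ge L/4$, so
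\begin{equation}\label{eq:tail}
\int_{|t|>T}(1+t^2)\,g(t)\,dt\le e^{-10L}.
\end{equation}
Let $P$ project onto momentum at most $\Delta/2$. We call the outcome $1-P$ a \emph{flag}.

\emph{A local inverse.} For $Y$ supported in $B(x,3)$, define
\begin{equation}
I_x(Y)=\int_{-T}^Tdt\,g(t)\int_0^tds\,\tau^x_s(Y),
\end{equation}
where $\tau^x$ is generated by the terms of $H$ contained in $B(x,L^4)$. This operator is supported in that ball and has norm at most $T\|Y\|$. By Eqs.~\eqref{eq:LR} and~\eqref{eq:tail}, replacing $\tau^x$ by $\tau$ and $T$ by $\infty$ changes it by at most $e^{-9L}\|Y\|$.

The resulting operator maps $\psi$ to $f(H_\omega)Y\psi$, with $f(y)=(\hat g(y)-1)/(iy)$. Here $f(0)=0$, and $f(y)=i/y$ for $y\ge\Delta$. Therefore
\begin{equation}\label{eq:inverse}
\|I_x(Y)\psi-iH_\omega^{-1}(1-\Pi)Y\psi\|\le e^{-9L}\|Y\| .
\end{equation}

\emph{The test.} Let $Q$ be a set of at most $e^L$ sites. Let $\bar e$ be a number such that $\theta=|Q|(e_0-\bar e)$ obeys $|\theta|\le\Delta/8$. For $x\in Q$ put $j_x=\sum_{y\notin Q}i[h_y,h_x]$, which vanishes unless $x$ is within distance two of the complement of $Q$. Define
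\begin{align}
K_Q&=H_Q-|Q|\bar e+\sum_{x\in Q}I_x(j_x),\\
M_Q&=e^{i\hat tK_Q},\qquad F_Q=\bra\varphi M_Q^\dagger PM_Q\ket\varphi .
\end{align}
These operators act on the system only in $Q^{+w}$. The operator $K_Q$ is Hermitian, and $0\le F_Q\le1$.

\begin{lemma}\label{lem:test}
Let $E$ be a contraction acting on a set $X$ of at most $e^L$ sites and on ancillas other than the pointer of $Q$.

(a) For $|t|\le T$, $\|e^{itK_Q}\psi-e^{it\theta}\psi\|\le e^{-6L}$.

(b) Take finitely many disjoint sets $Q$ and numbers $|t_Q|\le T$. Conjugation by $\exp(i\sum_Qt_QK_Q)$ maps $E$ to within $e^{-6L}$ of a contraction acting on $X^{+w}$ and the same ancillas.

(c) If $X^{+2w}\subset Q$, then
\begin{equation}\label{eq:pass}
\|PM_QE\Psi-e^{i\theta\hat t}\,\Pi E\Psi\|\le e^{-4L}.
\end{equation}
If, in addition, $E$ acts on the system only, then
\begin{equation}\label{eq:F}
\|F_QE\psi-\omega(E)\psi\|\le e^{-L}.
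\end{equation}
\end{lemma}

\begin{proof}
(a) We have $\sum_xj_x=i[H,H_Q]$, so $\sum_xj_x\psi=iH_\omega H_Q\psi$. By Eq.~\eqref{eq:inverse}, $\sum_xI_x(j_x)\psi$ is within $C|Q|e^{-9L}$ of
\[
-(1-\Pi)H_Q\psi=(|Q|e_0-H_Q)\psi .
\]
Hence $\|(K_Q-\theta)\psi\|\le e^{-7L}$, which implies (a).

(b) Apply Eq.~\eqref{eq:LR} for unit time, with $u=2L^4$, $\xi\le CL^{4d+6}$ and $\ell=w$.

(c) Apart from a constant, $K_Q$ and $H$ have the same terms inside $X^{+w}$. For $|t|\le T$, Eq.~\eqref{eq:LR} and (a) thus give
\[
\|e^{itK_Q}E\Psi-e^{it(H_\omega+\theta)}E\Psi\|\le3e^{-6L}.
\]
By Eq.~\eqref{eq:tail}, $M_QE\Psi$ is then within $e^{-4L}$ of $e^{i\hat t(H_\omega+\theta)}E\Psi$. In the latter vector the pointer momentum is at most $3\Delta/8$ on the range of $\Pi$, and at least $5\Delta/8$ on its complement. This proves Eq.~\eqref{eq:pass}. To obtain Eq.~\eqref{eq:F}, apply $\bra\varphi M_Q^\dagger$ and use $\|M_Q\Psi-e^{i\theta\hat t}\Psi\|\le e^{-4L}$.
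\end{proof}

The lemma contains the form of the clustering theorem~\cite{HK} that we need. Let $A$ be a system operator on $X$, let $Q=X^{+2w}$ have at most $e^L$ sites, and let $A'$ be a system operator supported outside $X^{+3w}$. Take $\bar e=e_0$. Since $F_Q$ commutes with $A'$, two uses of Eq.~\eqref{eq:F} give
\begin{equation}\label{eq:cluster}
|\omega(A'A)-\omega(A')\omega(A)|\le2e^{-L}\|A\|\,\|A'\| .
\end{equation}

\emph{The observable for $\chi$.} Write $I_x=I_x(v_x)$. By Eq.~\eqref{eq:inverse}, $|\omega(I_x)|\le e^{-9L}$ and $|\omega(I_0I_x)-\braket{\zeta_0|\zeta_x}|\le e^{-8L}$. Equation~\eqref{eq:cluster} then gives $|\braket{\zeta_0|\zeta_x}|\le e^{-L/2}$ whenever $|x|>5w(L)$.

Apply this bound on each shell $5w(L')<|x|\le5w(L'+1)$ with $L'\ge L$. It follows that Eq.~\eqref{eq:chi} converges absolutely, and its sum is real by translation invariance. It also follows that
\begin{equation}
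O_\chi=\tfrac12\sum_{|x|\le5w}(I_0I_x+I_xI_0)
\end{equation}
obeys $|\omega(O_\chi)-\chi|\le Ce^{-L/3}$. Its norm and radius are $\poly(L)$.

\section{Rebuilding an Erased Region}\label{app:erase}

Let $A$ be a set of sites with $|A^{+2w}|\le e^L$. Put $n=q^{|A|}$, $F=F_{A^{+2w}}$, $\Theta=\operatorname{Tr}_AF^2$ and $\eta=e^{-L/2}$. For a vector $z$ of the complement of $A$, write $z'=(\Theta+\eta)^{-1/2}z$ and define
\begin{equation}\label{eq:petz}
\Phi z=\sum_{i=1}^nF(\ket i\otimes z')\otimes\ket i+\sqrt\eta\,(\ket1\otimes z')\otimes\ket0 .
\end{equation}
The last tensor factor is a new ancilla of dimension $n+1$. The map $\Phi$ is an isometry, because $\|\Phi z\|^2=\braket{z'|(\Theta+\eta)|z'}=\|z\|^2$.

The \emph{rebuilding gate} for $A$ moves the contents of $A$ into a fresh ancilla and then applies $\Phi$. We extend it to a unitary on $A^{+3w}$ and fresh ancillas. An error on $A$ before the gate becomes an operator on an ancilla after it.

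\begin{lemma}\label{lem:erase}
The rebuilding gate maps $\psi$ to within $5n^2e^{-L/4}$ of the product of $\psi$ with a state of the gate's ancillas.
\end{lemma}

\begin{proof}
A change of basis in the sum in Eq.~\eqref{eq:petz} only rotates the ancilla. We may therefore use a Schmidt decomposition $\psi=\sum_j\ket j\otimes z_j$, with $\braket{z_i|z_j}=\lambda_j\delta_{ij}$. Put $\sigma=e^{-L}$.

Since $\ket i\otimes z_j=\ket i\!\bra j\psi$, Eq.~\eqref{eq:F} shows that $F$ and $F^2$ map this vector to within $\sigma$ and $2\sigma$, respectively, of $\lambda_j\delta_{ij}\psi$. Hence $\|(\Theta-\lambda_j)z_j\|\le2n\sigma$. By the spectral theorem,
\[
\|z_j'-(\lambda_j+\eta)^{-1/2}z_j\|\le n\sigma\eta^{-3/2}.
\]
The sum in $\Phi z_j$ is therefore within $n^{3/2}\sigma\eta^{-3/2}+n^{1/2}\sigma\eta^{-1/2}$ of $\lambda_j(\lambda_j+\eta)^{-1/2}\,\psi\otimes\ket j$. This coefficient differs from $\sqrt{\lambda_j}$ by at most $\sqrt\eta$. The last term of $\Phi z_j$ has norm at most $\sqrt\eta+n\sigma/\eta$. Altogether,
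\[
\|\Phi z_j-\sqrt{\lambda_j}\,\psi\otimes\ket j\|\le5n^{3/2}\sigma^{1/4}.
\]
The errors for different $j$ are attached to orthogonal states of the old contents of $A$. The output is thus within $5n^2\sigma^{1/4}$ of $\psi\otimes\sum_j\sqrt{\lambda_j}\ket j\ket j$.
\end{proof}

\section{Locally Small Errors Are Sparse}\label{app:sparse}

A \emph{switched circuit} $V$ is a finite sequence of layers. Each layer is a locally finite family of commuting unitary gates. Each gate has a support, which includes the sites of the ancillas it uses, and a \emph{trigger}, which is a subset of its support. For a finite set $S$, let $V(S)$ be the product of the gates whose triggers meet $S$. The \emph{range} of $V$ is the sum over layers of the largest diameter of a support.

If the range is at most $r$, two light-cone properties hold.

(L1) Conjugation by $V(S)$ or $V(S)^\dagger$ maps an operator on $X$ to one on $X^{+r}$. The result depends on $S$ only through $S\cap X^{+r}$.

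(L2) The unitary $V(S\cup X)V(S)^\dagger$ is supported in $X^{+r}$. It depends on $S$ only through $S\cap X^{+r}$.

For (L1), cancel in each layer the gates that miss the current support. For (L2), argue by induction on the layers. Each new layer conjugates the previous operator, as in (L1), and multiplies it by the gates triggered by $X$ but not by $S$.

The \emph{defect} of $V$ at scale $r$ is
\begin{equation}
\varepsilon=\sup_x\ \sup_{S\subset B(x,2r)}\|(1-\Pi)V(S)\Psi\| .
\end{equation}
Let $\nu\ge2$ be an integer depending only on $d$, to be fixed in Appendix~\ref{app:level}. For an integer $r\ge\max(C,1/\Delta)$, put
\begin{equation}\label{eq:scales}
L=r^3,\quad w=w(L),\quad k=2r,\quad\Omega=(4r^\nu+1)^d .
\end{equation}
A \emph{sparse error} on $S$ is a product of $\poly(r)$ contractions with the following property. There are fewer than $k$ points $x_i\in S$ such that each factor is supported, ancillas included, in one of the balls $B(x_i,5w)$.

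\begin{lemma}\label{lem:sparse}
Let $V$ have range at most $r$ and defect $\varepsilon\le1/(9\Omega)$ at scale $r$. Let $|S|\le\Omega$. Then $V(S)\Psi$ is within $e^{-r}/2$ of a sum of at most $k\Omega^k$ vectors $\Gamma E\Psi$. In each of them $E$ is a sparse error on $S$ that involves no ancillas other than those of $V$. The operator $\Gamma$ acts only on the ancillas of $V$, and $\|\Gamma\|\le2^k$.
\end{lemma}

\begin{proof}
\emph{One site.} Order the sites of $S$ so that each residue class modulo $2r+1$ is consecutive. For $x\in S$ define
\begin{align}
W_x&=V(S_{\le x})V(S_{<x})^\dagger,\qquad G_x=\bra\psi W_x\ket\psi,\nonumber\\
D_x&=V(S_{<x})^\dagger(W_x-G_x)V(S_{<x}).
\end{align}
Here $G_x$ is a contraction on the ancillas in $B(x,r)$, and $\|D_x\|\le2$. By (L1) and (L2), $D_x$ is supported in $B(x,2r)$. It is unchanged, as are $W_x$ and $G_x$, if $S_{<x}$ is replaced by $S'=S_{<x}\cap B(x,2r)$.

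Put $\phi=V(S')\Psi$. Since $\Pi W_x\Pi=G_x\Pi$,
\[
(W_x-G_x)\phi=(1-\Pi)W_x\phi+(\Pi W_x-G_x)(1-\Pi)\phi .
\]
The definition of the defect applies to both $\phi$ and $W_x\phi=V(S'\cup\{x\})\Psi$. Thus
\begin{equation}\label{eq:D}
\|D_x\Psi\|\le3\varepsilon .
\end{equation}

\emph{Expansion.} We have $V(S_{\le x})=G_xV(S_{<x})+V(S_{<x})D_x$. Put $S_x=S_{<x}\setminus B(x,4w)$. By (L2), $V(S_{<x})=Y_xV(S_x)$ for a unitary $Y_x$ on $B(x,4w+r)$. Telescoping gives
\begin{equation}\label{eq:tele}
V(S)=\prod_{y\in S}G_y+\sum_{x\in S}\Big(\prod_{y>x}G_y\Big)Y_xV(S_x)D_x ,
\end{equation}
with later sites to the left. Apply the same identity to $V(S_x)$, with the operators $G$, $Y$ and $D$ belonging to that set, and continue to depth $k$. The completed terms have the form
\begin{equation}\label{eq:term}
\Gamma_1Y_1\cdots\Gamma_jY_j\Gamma_{j+1}D_j\cdots D_1,\qquad j<k,
\end{equation}
where each $\Gamma_i$ is an ordered product of operators $G$. There are at most $k\Omega^k$ of them. There are also at most $\Omega^k$ remainder terms, each a contraction times $D_k\cdots D_1$. In every term the centers $x_i$ are more than $4w$ apart.

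\emph{Remainder.} Let $A_i$ be the expectation of $D_i^\dagger D_i$ in the initial ancilla state. It is a system operator on $B(x_i,2r)$, with $0\le A_i\le4$. The supports of the $D_i$ are disjoint, and the ancillas are in a product state. Equations~\eqref{eq:cluster} and~\eqref{eq:D} therefore give
\begin{align*}
\|D_k\cdots D_1\Psi\|^2&=\omega(A_1\cdots A_k)\\
&\le(3\varepsilon)^{2k}+2k4^ke^{-L}.
\end{align*}
The remainder terms contribute at most $3^{-2r}+e^{-r^3/2+O(r\log r)}\le e^{-r}/2$ in total.

\emph{Completed terms.} Read Eq.~\eqref{eq:term} from left to right. Call a factor $G$ \emph{kept} if it overlaps a $Y_i$ or a kept factor to its left. All other factors $G$ can be commuted to the far left, where they form a contraction on the ancillas.

By the choice of order, each $\Gamma_i$ consists of at most $(2r+1)^d$ layers of disjoint factors. A kept factor is therefore joined to some $Y_i$ by a chain of at most $k(2r+1)^d$ overlapping factors. Its support lies within distance
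\[
4w+r+2rk(2r+1)^d\le5w
\]
of $x_i$. The kept factors, the $Y_i$ and the $D_i/2$ thus form a sparse error. The factor $2^j$ is absorbed into $\Gamma$.
\end{proof}

\section{One Level of Recovery}\label{app:level}

We now build a switched circuit $R_r$ with fresh ancillas. The trigger of each of its gates is the whole support. In addition to Eq.~\eqref{eq:scales}, put
\begin{equation}
m=dk,\qquad b=(m+5)w,\qquad n_*=2^dmk .
\end{equation}

\emph{Measurement stage.} There are $m$ rounds, labeled $\mu=0,\dots,m-1$. The \emph{walls} of round $\mu$ are the hyperplanes on which some coordinate lies in $10b(\mu+m\mathbb Z)$. The sites farther than $w$ from all these walls form the \emph{boxes} of the round. Each box $Q$ has its own pointer, located in $Q$, and the gate $M_Q$ with support $Q^{+w}$. These supports are disjoint within a round.

\emph{Rebuilding stage.} For a set $\mathcal C$ of at most $n_*$ boxes, from any rounds, put $A_{\mathcal C}=\bigcup_{Q\in\mathcal C}Q^{+mw}$. Let
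\[
L'=8L+\big\lceil8\log q\,\max_{\mathcal C}|A_{\mathcal C}|\big\rceil,\qquad w'=w(L').
\]
Call two boxes \emph{linked} if their $(mw+3w')$-neighborhoods meet. For every connected set $\mathcal C$ of at most $n_*$ boxes, include the rebuilding gate for $A_{\mathcal C}$, with parameter $L'$ and its own ancillas. The gate is controlled on $\mathcal C$ being a connected component of the set of flagged boxes.

This condition involves only the pointers of $\mathcal C$ and of the boxes linked to it. We take the support of the gate to be the union of these boxes with $A_{\mathcal C}^{+3w'}$. Two gates that can be active together have disjoint targets. All these controlled gates therefore commute, and they form one layer.

Every length above is bounded by a power of $r$ that depends only on $d$, and none involves $\Omega$. We fix $\nu$ so that $R_r$ has range at most $r^\nu/4$. For $\bar e$ we take $E_\Lambda/|\Lambda|$ on a cube of side $\poly(r)$. By Eq.~\eqref{eq:anderson}, this ensures $|\theta|\le\Delta/8$ in every test. The size conditions of Appendices~\ref{app:test} and~\ref{app:erase} hold because all regions have volume $\poly(r)$. The circuit $R_r$ depends only on $h$, $\Delta$ and $r$.

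\begin{lemma}\label{lem:level}
Under the hypotheses of Lemma~\ref{lem:sparse},
\begin{equation}
\|(1-\Pi)R_r(S)V(S)\Psi\|\le e^{-r}.
\end{equation}
\end{lemma}

\begin{proof}
Call an error \emph{negligible} if it is at most $e^{-L+O(r^2)}$. The operators $\Gamma$ of Lemma~\ref{lem:sparse} commute with $R_r(S)$ and $\Pi$, and $k(2\Omega)^k=e^{O(r\log r)}$. It therefore suffices to show that $(1-\Pi)R_r(S)E\Psi$ is negligible for each sparse error $E$ in that lemma. Let $x_i$ be its centers. Note that at most $m\Omega$ boxes are triggered.

\emph{Step 1: errors spread slowly.} Condition on the positions $\boldsymbol t$ of the pointers already used. By Eq.~\eqref{eq:tail}, we may discard the part in which some $|t_Q|>T$. For fixed positions, a round acts as $\exp(i\sum_Qt_QK_Q)$. Apply Lemma~\ref{lem:test}(b) to each factor of $E$, and Lemma~\ref{lem:test}(a) to $\psi$. Before any round, the conditional state is then $E(\boldsymbol t)\Psi$, up to a phase and a negligible error. Here $E(\boldsymbol t)$ is a product of contractions, each supported with its ancillas in one ball $B(x_i,b)$.

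\emph{Step 2: there are few flags.} Call a box \emph{near} if $Q^{+w}$ meets one of the balls $B(x_i,b)$. A ball meets at most $2^d$ such sets per round, so there are at most $n_*=O(r^2)$ near boxes. If a triggered box is not near, then $M_Q$ commutes with $E(\boldsymbol t)$, and its flag has negligible amplitude by Eq.~\eqref{eq:pass} for the identity. An untriggered box is never flagged. Flag projectors commute with all later rounds. Up to negligible error, the set $f$ of flagged boxes is thus one of the at most $2^{n_*}$ sets of near boxes. Fix such an $f$ and project onto it.

\emph{Step 3: the flags cover the remaining error.} Say that $x_i$ \emph{spoils} a round if it lies within distance $b+3w$ of a wall of that round. Parallel walls of different rounds are at least $10b>2(b+3w)$ apart. Each $x_i$ therefore spoils at most $d$ rounds. There are fewer than $k$ centers and $dk$ rounds, so some round is unspoiled.

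In that round, each ball $B(x_i,b+2w)$ lies inside a box. This box is triggered, because $x_i\in S$. Hence $E(\boldsymbol t)=\prod_QE_Q$, where $E_Q$ is supported with its ancillas at depth at least $2w$ inside $Q$. We set $E_Q=1$ for triggered boxes without a center. Factors belonging to different boxes commute, as do their gates and flag projectors. We may thus let each box act directly on $\Psi$ in turn.

For $Q\notin f$, Eq.~\eqref{eq:pass} replaces $PM_QE_Q$ by $e^{i\theta\hat t}\bra\psi E_Q\ket\psi$, which acts only on ancillas in $Q$. For $Q\in f$, the factor $(1-P)M_QE_Q$ acts on the system only in $Q^{+w}$.

Now restore the superposition over $\boldsymbol t$ and apply the flag projectors of the earlier rounds. This does not enlarge the support on the system. Each later round enlarges it by at most $w$, by Lemma~\ref{lem:test}(a,b). After the measurement stage, the component with flags $f$ is therefore negligibly far from $E_f\Psi$. Here $E_f$ is a contraction that acts on the system only in $\bigcup_{Q\in f}Q^{+mw}$, and that does not act on the ancillas of the rebuilding stage.

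\emph{Step 4: rebuilding.} On the component with flags $f$, the last layer acts as the product of the rebuilding gates of the connected components $\mathcal C$ of $f$. These gates are triggered. Indeed, every near box is within distance $b+w\le mw+3w'$ of a point $x_i\in S$.

The gates have disjoint targets, and they move the whole system support of $E_f$ into ancillas. Their product applied to $E_f\Psi$ thus equals a contraction on ancillas times their product applied to $\Psi$. By Lemma~\ref{lem:erase} and the choice of $L'$, the latter vector is within $5n_*e^{-2L}$ of the range of $\Pi$. Summing over $f$ leaves a negligible error.
\end{proof}

\section{Proof of the Threshold Theorem}\label{app:main}

\emph{The channel.} Put $r_0=\lceil\max(C,1/\Delta)\rceil$ and $r_{j+1}=r_j^\nu$. For an integer $n\ge1$ chosen below, let $\cR$ apply $R_{r_0},\dots,R_{r_{n-1}}$ in this order, with all gates on, and then discard the ancillas. The total range is at most $\sum_{j<n}r_{j+1}/4\le r_n/2$. Let $O$ be supported in $B(x_0,a)$ with $a\le r_n/2$. By (L1), $\tilde O$ is supported in $B(x_0,r_n)$. It is unchanged if we keep only the gates triggered by $\Lambda=B(x_0,2r_n)$.

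\emph{The noise as a switched circuit.} For $p\le1$, Eq.~\eqref{eq:noise} bounds the interaction norm of Ref.~\cite{NSY} for the decay function $e^{-\sqrt s/2}(1+s)^{-d-1}$. The Lieb--Robinson estimates of that reference (Sec.~3) then give the following statement, for any subset of the noise terms and any time interval within $[0,1]$. Keeping only the terms contained in $X^{+\ell}$ changes the evolution of an operator $E$ on $X$ by at most
\begin{equation}\label{eq:LR2}
C|X|\,\|E\|\,e^{-c\sqrt\ell}.
\end{equation}
In particular, we may replace the noise by the unitary $U_\Lambda$ generated by the terms contained in $\Lambda$. This changes $\rho(\tilde O)$ by at most $Cr_n^de^{-c\sqrt{r_n}}$.

Order the sites of $\Lambda$ by their residues modulo 2, break ties by their residues modulo 4, and so on. Every residue class modulo a power of two is then consecutive. Let $U_{\le x}$ and $U_{<x}$ be generated by the terms contained in $\Lambda_{\le x}$ and $\Lambda_{<x}$. Then $U_\Lambda$ is the ordered product of the unitaries $N_x=U_{\le x}U_{<x}^\dagger$.

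In the interaction picture, $N_x$ is generated by $U_{<x}(1,t)\,n_x(t)\,U_{<x}(1,t)^\dagger$. Here $n_x$ is the sum of the terms in $\Lambda$ whose last site is $x$, so $\|n_x\|\le p$. Drop from $n_x$ the terms of diameter greater than $\ell/2$, and localize the conjugation using Eq.~\eqref{eq:LR2}. This gives a unitary $N_x^\ell$ on $B(x,\ell)$ with
\begin{equation}\label{eq:trunc}
\|N_x^\ell-1\|\le p,\qquad\|N_x^\ell-N_x\|\le Ce^{-c\sqrt\ell}.
\end{equation}

Give $N_x^\ell$ the trigger $\{x\}$. If $\ell$ is a power of two, the gates in one residue class modulo $4\ell$ are disjoint and consecutive. The $N_x^\ell$ thus form a switched circuit $N^\ell$ of range at most $(4\ell)^{d+1}/2$. Let $\ell_j$ be the largest power of two with $(4\ell_j)^{d+1}\le r_j$.

\emph{Induction over scales.} The switched circuit
\begin{equation}
V_j=R_{r_{j-1}}\cdots R_{r_0}N^{\ell_j}
\end{equation}
has range at most $r_j$. Let $\varepsilon_j$ be its defect at scale $r_j$, and put $\Omega_j=(4r_{j+1}+1)^d$. Equation~\eqref{eq:trunc} gives $\varepsilon_0\le(4r_0+1)^dp$. Hence $\varepsilon_0\le1/(9\Omega_0)$ whenever $p\le c\Delta^{d(\nu+1)}$. This is the only further condition on $p$.

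Suppose that $\varepsilon_j\le1/(9\Omega_j)$. Lemma~\ref{lem:level} then applies to every $S$ in a ball of radius $2r_{j+1}$. The circuits $V_{j+1}$ and $R_{r_j}V_j$ differ only in the truncation of the noise gates, and $S$ triggers at most $\Omega_j$ of these. For large enough $r_0$,
\begin{equation}
\varepsilon_{j+1}\le e^{-r_j}+C\Omega_je^{-c\sqrt{\ell_j}}\le\exp(-r_{j+1}^\alpha),
\end{equation}
where $\alpha=1/[\nu(2d+3)]$. The right side is at most $1/(9\Omega_{j+1})$, again for large enough $r_0$. This closes the induction.

\emph{Accuracy.} A unit vector $\phi$ with $\|(1-\Pi)\phi\|\le\varepsilon_n$ obeys $|\braket{\phi|O|\phi}-\omega(O)|\le2\varepsilon_n$. Apply this to $\phi=V_n(\Lambda)\Psi$. Adding the errors from restricting and truncating the noise gives
\begin{align}
|\rho(\tilde O)-\omega(O)|&\le2\varepsilon_n+Cr_n^d\,e^{-c\sqrt{\ell_n}}\nonumber\\
&\le3\exp(-r_n^\alpha).
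\end{align}
Choose the least $n\ge1$ with $r_n\ge r_*=\max\{2a,\log^{1/\alpha}(3/\epsilon)\}$. Then $r_n\le\max(r_0,r_*)^\nu\le R$ for suitable $C$ and $\kappa\ge d(\nu+1)$. This proves part (ii) and the support claim in part (i).

\emph{Computation.} The pointers affect $\tilde O$ only through their flags. In an eigenbasis of $K_Q$, the unflagged branch of a test multiplies the matrix element between eigenvalues $y$ and $y'$ by $\braket{e^{iy'\hat t}\varphi|P|e^{iy\hat t}\varphi}$. The flagged branch has $1-P$ in place of $P$. In momentum space these are integrals of piecewise polynomials.

There are $\poly(R)$ relevant boxes, and hence $e^{\poly(R)}$ flag patterns. For each pattern one composes $\poly(R)$ explicit maps on $\poly(R)$ qubits. The reference energies require diagonalization on $\poly(R)$ qubits. All inverses are regularized by $\eta\ge e^{-\poly(R)}$, so $\poly(R)$ bits of precision suffice. The total time is $e^{\poly(R)}$.

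\emph{Continuity.} The geometry of the circuit does not depend on $h$. Each $\bar e$ is 1-Lipschitz in $h$, and by Duhamel's formula each $K_Q$ is $\poly(R)$-Lipschitz. The same holds for $M_Q$ acting on a fresh pointer, since $\|\hat t\varphi\|\le T+1$, and hence for $F_Q$. The map $\Theta\mapsto(\Theta+\eta)^{-1/2}$ is Lipschitz in operator norm with constant $\eta^{-3/2}/2$. Thus $\tilde O$ is obtained by conjugating $O$ with at most $e^{\poly(R)}$ isometries, each $e^{\poly(R)}$-Lipschitz in $h$. This completes the proof of part (i). \hfill$\square$

\end{document}
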